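\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\vect}[1]{\mathbf{#1}}
\newcommand{\mat}[1]{\mathsf{#1}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\T}{^{\top}}
\newcommand{\E}[1]{\mathbb{E}[#1]}
\newcommand{\eps}{\boldsymbol{\epsilon}}
\newcommand{\CL}{C^{\textnormal{(Lin)}}}

\begin{document}
\title{A Determinant Proof That Linear-Feedback Schemes Are Suboptimal for Gaussian Broadcast Channels with Common Message}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the memoryless Gaussian broadcast channel (BC) with $K\geq 2$ receivers, perfect feedback, and one common message. Wu, Minero, and Wigger bounded the rate of linear-feedback schemes with a message point on this channel, and concluded that such schemes do not attain capacity. We give a short, self-contained proof of their bound for all $K$, all powers, and all noise variances. After one application of Fano's inequality, the proof consists of a determinant computation and a sum-of-squares identity. It needs no auxiliary coding scheme, no converse for degraded BCs, and no entropy power inequality.
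\end{abstract}

\section{Introduction}
We study the transmission of one message to all $K\geq2$ receivers of a Gaussian broadcast channel (BC) with perfect feedback. The capacity is that of the link to the noisiest receiver, and feedback does not change it. The question is whether simple feedback schemes can attain it.

The natural candidates are \emph{linear-feedback schemes with a message point}. They represent the message by a real number and form each input linearly from this number and the past outputs. Schemes of this kind attain the capacity of the point-to-point Gaussian channel \cite{SK} and the sum-capacity of the two-user Gaussian multiple-access channel (MAC) \cite{Oz}. They also enlarge the rate region of the Gaussian BC with private messages \cite{OL,Kramer,Elia,AMF}. For a common message, however, Wu, Minero, and Wigger \cite[Theorem~1]{WMW} proved an upper bound on their rate that lies strictly below capacity. (The case $K=2$ appeared first in \cite{WMWconf}.)

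The proof in \cite{WMW}, the only one we know of, has two parts. The first converts a scheme for a common message into a scheme for $K$ private messages by inserting $2K$ channel uses. Placing these channel uses requires an iterative analysis of the receivers' filter coefficients, and accounting for their energy requires continuity of the optimal rate in the power. The second part applies the outer bound for private messages from \cite{OL,Kramer}. That bound rests on El~Gamal's feedback converse for the physically degraded Gaussian BC \cite{ElGamal} and on Bergmans's converse via the entropy power inequality \cite{Bergmans}.

In this paper we prove the same bound without either part. Let $\mat A_k$ be the matrix that the transmitter applies to the noise of Receiver~$k$. To decode, this receiver needs a filter $\vect v_k$ that removes almost all the noise it sees, so $\vect v_k\mat A_k\approx-\vect v_k$ and $\vect v_k\mat A_j\approx\vect 0$ for $j\neq k$. Consequently, a matrix $\mat I+\sum_j t_j\mat A_j$ nearly annihilates one direction for every coefficient $t_j$ that equals $1$. But causality forces its determinant to be $1$. It must therefore expand other directions, and this gives a lower bound on $\|\sum_jt_j\mat A_j\|_F^2$. The energy spent on feedback is exactly a positive combination of $K$ such squared norms, and adding up the $K$ bounds proves the theorem.

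Several ingredients have precedents. The filters $\vect v_k$ appear in the first part of \cite[Lemma~2]{WMW}; our Lemma~\ref{lem:filter} is a variant, which we prove from scratch. The unit determinant of a causal feedback map is a standard tool, used for example by Cover and Pombra \cite{CP}. Our Lemma~\ref{lem:det} is a time-varying counterpart of a fact from control theory: stabilizing poles $z_1,\ldots,z_m$ outside the unit circle over a white-noise channel requires a signal-to-noise ratio of at least $\prod_i|z_i|^2-1$; see \cite{BMF} and the related works \cite{Elia,AMF}. The lemma also resembles the cut-set bounds for the MAC that is dual to our BC in the sense of \cite{BSW}. Finally, the sum-of-squares identity is the weighted Helmert decomposition from statistics \cite{Lancaster}. We do not assume any of these results.

Section~\ref{sec:setup} fixes the model, Section~\ref{sec:results} states the results, and Section~\ref{sec:proof} contains the entire proof of the main theorem. The Appendix derives two by-products. The intermittent-feedback scheme of \cite[Theorem~2]{WMW} is a separate result, which we do not revisit.

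\emph{Notation:} We write $\set K:=\{1,\ldots,K\}$. Vectors are boldface and matrices are sans-serif. The symbols $\|\cdot\|$ and $\|\cdot\|_F$ stand for the Euclidean and Frobenius norms, $\mat I$ for an identity matrix, and $\delta_{k,j}$ for the Kronecker delta. Logarithms are natural. Limits and Landau symbols refer to the blocklength $n\to\infty$ with all other parameters fixed, unless stated otherwise.

\section{Setup}\label{sec:setup}
\subsection{System Model and Capacity}
At time $i\in\{1,\ldots,n\}$ the transmitter sends $X_i\in\mathbb R$ and Receiver~$k\in\set K$ observes
\begin{equation}
Y_{k,i}=X_i+Z_{k,i}.
\end{equation}
The noises $Z_{k,i}\sim\mathcal N(0,\sigma_k^2)$ are independent across $k$ and $i$, and $\sigma_1^2\geq\cdots\geq\sigma_K^2>0$. The message $M$ is uniform on $\{1,\ldots,\lfloor e^{nR}\rfloor\}$ and independent of the noises. The input $X_i$ may depend on $M$ and on all outputs before time $i$, subject to
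\begin{equation}\label{eq:power}
\sum_{i=1}^n\E{X_i^2}\leq nP
\end{equation}
for a given $P>0$. Each receiver guesses $M$ by an arbitrary function of its own outputs. A rate $R>0$ is \emph{achievable} if, for some sequence of schemes indexed by $n$, the probability that any receiver guesses wrongly tends to $0$. The supremum of the achievable rates is the capacity $C=\frac12\log(1+P/\sigma_1^2)$.

\subsection{Linear-Feedback Schemes with a Message Point}
In a linear-feedback scheme with a message point, an arbitrary function maps $M$ to $\Theta\in\mathbb R$, and each $X_i$ is a linear function of $\Theta$ and the outputs before time $i$. We denote by $\CL$ the supremum of the rates achievable with such schemes.

Collect the inputs, outputs, and noises in column vectors $\vect X,\vect Y_k,\vect Z_k\in\mathbb R^n$. Substituting $Y_{k,i}=X_i+Z_{k,i}$ recursively gives
\begin{equation}\label{eq:X}
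\vect X=\Theta\,\vect d+\sum_{j=1}^K\mat A_j\vect Z_j
\end{equation}
for a deterministic vector $\vect d$ and deterministic, strictly lower-triangular $n\times n$ matrices $\mat A_1,\ldots,\mat A_K$. The noises are centered and independent of each other and of $\Theta$, so \eqref{eq:power} reads
\begin{equation}\label{eq:energy}
\E{\Theta^2}\,\|\vect d\|^2+\sum_{j=1}^K\sigma_j^2\|\mat A_j\|_F^2\leq nP.
\end{equation}

\section{Main Results}\label{sec:results}
Define
\begin{equation}
N_k:=\bigg(\sum_{j=1}^k\frac1{\sigma_j^2}\bigg)^{-1},\quad k\in\set K,\qquad N_{K+1}:=0,
\end{equation}
so that $\sigma_1^2=N_1>N_2>\cdots>N_{K+1}$.

\begin{Theorem}[{\cite[Theorem~1]{WMW}}]\label{thm}
There are unique $\alpha_1^\star,\ldots,\alpha_K^\star\in(0,1)$ with sum $1$ for which the $K$ numbers
\begin{equation}\label{eq:rates}
\frac12\log\left(1+\frac{\alpha_k^\star P}{(1-\alpha_1^\star-\cdots-\alpha_k^\star)P+N_k}\right),\qquad k\in\set K,
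\end{equation}
are equal, and
\begin{equation}\label{eq:bound}
\CL\leq\frac12\log\left(1+\frac{\alpha_1^\star P}{(1-\alpha_1^\star)P+\sigma_1^2}\right).
\end{equation}
\end{Theorem}
\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

Because $\alpha_1^\star<1$, the right-hand side of \eqref{eq:bound} is less than $C$.
\begin{corollary}[{\cite[Corollary~1]{WMW}}]
For all $K\geq2$, all $P>0$, and all noise variances, $\CL<C$.
\end{corollary}

The same method gives the other two results of \cite{WMW} on linear schemes in a few lines each. Neither is needed for Theorem~\ref{thm}.

\begin{Proposition}\label{prop:sum}
We have
\begin{equation}\label{eq:sum}
\CL\leq\frac12\log\left(1+\frac{P}{\sigma_1^2+\cdots+\sigma_K^2}\right).
\end{equation}
In particular, $\CL\to0$ as $K\to\infty$ whenever $\sum_{k=1}^\infty\sigma_k^2=\infty$.
\end{Proposition}
\begin{proof}
See Appendix~\ref{app:sum}.
\end{proof}

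Since $N_k\leq\sigma_k^2$, this contains \cite[Proposition~2]{WMW}, which assumes $\sum_kN_k=\infty$. The bound \eqref{eq:sum} could also be obtained by combining the conversion to private messages in \cite{WMW} with the duality in \cite{BSW}.

The next result is that conversion. In the setup with private messages, Receiver~$k$ wants only $M_k$, where $M_1,\ldots,M_K$ are independent and uniform. A linear-feedback scheme then has $K$ message points, and each input is linear in these points and the past outputs.

\begin{Proposition}[{\cite[Proposition~1]{WMW}}]\label{prop:private}
If $0<r<\CL$, then linear-feedback schemes with message points achieve the private rates $(r,\ldots,r)$ under the same power constraint.
\end{Proposition}
\begin{proof}
See Appendix~\ref{app:private}.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}
Fix a sequence of linear-feedback schemes with a message point that achieves a rate $R>0$. We suppress the dependence of vectors and matrices on $n$.

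\subsection{Each Receiver Has a Noise-Cancelling Filter}
\begin{Lemma}\label{lem:filter}
There are unit-norm row vectors $\vect v_1,\ldots,\vect v_K\in\mathbb R^n$ such that the vectors
\begin{equation}\label{eq:eps}
\eps_{k,j}:=\vect v_k\mat A_j+\delta_{k,j}\vect v_k,\qquad k,j\in\set K,
\end{equation}
satisfy $\|\eps_{k,j}\|\leq e^{-nR+o(n)}$.
\end{Lemma}
\begin{proof}
By \eqref{eq:X}, $\vect Y_k=\Theta\vect d+\vect W_k$, where $\vect W_k:=\sum_j(\mat A_j+\delta_{k,j}\mat I)\vect Z_j$ is centered Gaussian and independent of $M$. Its covariance matrix $\mat G_k$ is positive definite because $\mat I+\mat A_k$ is invertible. Let $\lambda_k$ be the smallest eigenvalue of $\mat G_k$ and $\vect v_k$ a corresponding unit eigenvector. Then
\begin{equation}\label{eq:lambda}
\lambda_k=\E{(\vect v_k\vect W_k)^2}=\sum_{j=1}^K\sigma_j^2\|\eps_{k,j}\|^2 .
\end{equation}
Moreover,
\begin{IEEEeqnarray}{rCl}
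nR-o(n)&\leq&I(M;\vect Y_k)=h(\vect Y_k)-h(\vect W_k)\nonumber\\
&\leq&\frac12\log\frac{\det\big(\mat G_k+\E{\Theta^2}\,\vect d\vect d\T\big)}{\det\mat G_k}\nonumber\\
&=&\frac12\log\big(1+\E{\Theta^2}\,\vect d\T\mat G_k^{-1}\vect d\big)\leq\frac12\log\Big(1+\frac{nP}{\lambda_k}\Big).
\end{IEEEeqnarray}
The first inequality is Fano's, the second holds because the Gaussian law maximizes entropy for given second moments, and the third uses \eqref{eq:energy}. Since $R>0$, we get $\lambda_k\leq e^{-2nR+o(n)}$, and the lemma follows from \eqref{eq:lambda}.
\end{proof}

\subsection{Cancellation Costs Energy}
\begin{Lemma}\label{lem:det}
Let $t_1,\ldots,t_K$ be real numbers that do not depend on $n$, and suppose that $t_k=1$ for all $k$ in a set $\set S\subseteq\set K$ of size $m\geq1$. Then
\begin{equation}
\varliminf_{n\to\infty}\frac1n\bigg\|\sum_{j=1}^Kt_j\mat A_j\bigg\|_F^2\geq e^{2mR}-1 .
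\end{equation}
\end{Lemma}
\begin{proof}
The matrix $\mat B:=\mat I+\sum_jt_j\mat A_j$ is lower-triangular with unit diagonal, so
\begin{equation}\label{eq:B}
\det\mat B=1,\qquad\|\mat B\|_F^2=n+\Big\|\sum_jt_j\mat A_j\Big\|_F^2 .
\end{equation}
Put $\vect u_j:=-\mat A_j\vect v_j\T$. By \eqref{eq:energy} and \eqref{eq:eps}, for all $k,j\in\set K$,
\begin{equation}\label{eq:u}
\|\vect u_j\|\leq\sqrt{nP}/\sigma_j,\qquad\vect v_k\vect u_j=\delta_{k,j}-\eps_{k,j}\vect v_j\T .
\end{equation}
For $k\in\set S$ we also have $\vect v_k\mat B=\sum_jt_j\eps_{k,j}$, because $t_k=1$.

Let $\mat V$ be the $m\times n$ matrix with rows $(\vect v_k)_{k\in\set S}$, and let $\mat U$ be the $n\times m$ matrix with columns $(\vect u_k)_{k\in\set S}$. By Lemma~\ref{lem:filter},
\begin{equation}\label{eq:three}
\|\mat U\|_F=O(\sqrt n),\qquad\mat V\mat U\to\mat I,\qquad\|\mat V\mat B\|_F\leq e^{-nR+o(n)} .
\end{equation}
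Fix $r\in(0,R)$ and define
\begin{equation}
\tilde{\mat B}:=(\mat I+e^{nr}\,\mat U\mat V)\,\mat B .
\end{equation}
By \eqref{eq:three}, this matrix is close to $\mat B$:
\begin{equation}\label{eq:close}
\|\tilde{\mat B}-\mat B\|_F\leq e^{nr}\,\|\mat U\|_F\,\|\mat V\mat B\|_F\to0 .
\end{equation}
Its determinant, however, is exponentially large. Indeed, by \eqref{eq:B}, \eqref{eq:three}, and Sylvester's identity $\det(\mat I+c\,\mat U\mat V)=\det(\mat I+c\,\mat V\mat U)$, whose right-hand side is an $m\times m$ determinant,
\begin{equation}
\det\tilde{\mat B}=e^{mnr}\det\big(e^{-nr}\mat I+\mat V\mat U\big)=e^{mnr}(1+o(1)).
\end{equation}
The arithmetic--geometric mean inequality for the eigenvalues of $\tilde{\mat B}\T\tilde{\mat B}$ now gives
\begin{equation}
\frac1n\|\tilde{\mat B}\|_F^2\geq|\det\tilde{\mat B}|^{2/n}\to e^{2mr}.
\end{equation}
By \eqref{eq:close}, also $\varliminf_n\frac1n\|\mat B\|_F^2\geq e^{2mr}$. Let $r\uparrow R$ and use \eqref{eq:B}.
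\end{proof}

\subsection{Adding Up the Energy}
Define $\mat S_k:=\mat A_1+\cdots+\mat A_k$ and
\begin{equation}
\mat D_k:=\mat S_k-\frac{\sigma_{k+1}^2}{N_k}\mat A_{k+1}\quad(k<K),\qquad\mat D_K:=\mat S_K .
\end{equation}
Expanding the squares shows that, for $a,b>0$ and matrices $\mat S,\mat A$,
\begin{equation*}
a\|\mat S\|_F^2+b\|\mat A\|_F^2=\frac{ab}{a+b}\|\mat S+\mat A\|_F^2+\frac{a^2}{a+b}\Big\|\mat S-\frac ba\mat A\Big\|_F^2 .
\end{equation*}
For $a=N_k$ and $b=\sigma_{k+1}^2$, the two weights on the right are $N_{k+1}$ and $N_k-N_{k+1}$. Thus
\begin{equation*}
N_k\|\mat S_k\|_F^2+\sigma_{k+1}^2\|\mat A_{k+1}\|_F^2=N_{k+1}\|\mat S_{k+1}\|_F^2+(N_k-N_{k+1})\|\mat D_k\|_F^2 .
\end{equation*}
Summing over $k=1,\ldots,K-1$, and recalling that $N_1=\sigma_1^2$ and $N_{K+1}=0$, yields
\begin{equation}\label{eq:helmert}
\sum_{k=1}^K\sigma_k^2\|\mat A_k\|_F^2=\sum_{k=1}^K(N_k-N_{k+1})\|\mat D_k\|_F^2 .
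\end{equation}
By \eqref{eq:energy}, the left-hand side is at most $nP$. On the right, all weights are positive, and Lemma~\ref{lem:det} applies to $\mat D_k$ with $\set S=\{1,\ldots,k\}$. Dividing by $n$ and letting $n\to\infty$, we obtain
\begin{equation}\label{eq:F}
P\geq F(R):=\sum_{k=1}^K(N_k-N_{k+1})\big(e^{2kR}-1\big).
\end{equation}
The function $F$ increases continuously and strictly from $F(0)=0$ to $\infty$. Hence $\CL\leq R^\star$, where $R^\star>0$ is the unique solution of $F(R^\star)=P$.

It remains to identify $R^\star$ with the right-hand side of \eqref{eq:bound}. Given $\alpha_1^\star,\ldots,\alpha_K^\star\in(0,1)$ with sum $1$, put $P_k:=(1-\alpha_1^\star-\cdots-\alpha_k^\star)P$, so that $P_0=P$ and $P_K=0$. The numbers \eqref{eq:rates} all equal $\rho$ if and only if
\begin{equation}\label{eq:rec}
P_{k-1}=e^{2\rho}P_k+(e^{2\rho}-1)N_k,\qquad k\in\set K .
\end{equation}
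Started from $P_K=0$, this recursion gives
\begin{equation}
P_0=\sum_{k=1}^KN_k\big(e^{2k\rho}-e^{2(k-1)\rho}\big)=F(\rho),
\end{equation}
where the last step is summation by parts. So necessarily $\rho=R^\star$, and \eqref{eq:rec} then determines the coefficients. Conversely, for $\rho=R^\star$ the recursion produces $P=P_0>P_1>\cdots>P_K=0$. As $K\geq2$, the coefficients $\alpha_k^\star:=(P_{k-1}-P_k)/P$ lie in $(0,1)$, sum to $1$, and make all the numbers \eqref{eq:rates} equal to $R^\star$. The one with $k=1$ is the right-hand side of \eqref{eq:bound}. This proves Theorem~\ref{thm}.\hfill$\square$

\appendices
\section{Proof of Proposition~\ref{prop:sum}}\label{app:sum}
Consider a sequence of schemes that achieves $R>0$. Lemma~\ref{lem:det} with $t_j=\delta_{k,j}$ gives $\varliminf_n\frac1n\|\mat A_k\|_F^2\geq e^{2R}-1$ for each $k\in\set K$. By \eqref{eq:energy}, $P\geq(e^{2R}-1)\sum_k\sigma_k^2$, which is \eqref{eq:sum}.\hfill$\square$

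\section{Proof of Proposition~\ref{prop:private}}\label{app:private}
Choose $r<s<R$ such that $R$ is achieved by a sequence of schemes with a common message point, and let $\mat A_j$, $\vect v_j$, $\vect u_j$, and $\eps_{k,j}$ be as in Section~\ref{sec:proof}. We build a scheme of blocklength $n+1$. Map $M_j\in\{1,\ldots,\lfloor e^{(n+1)r}\rfloor\}$ to $\Theta_j:=e^{-ns}M_j$. Send
\begin{equation}
\vect X=\sum_{j=1}^K\big(\Theta_j\vect u_j+\mat A_j\vect Z_j\big)
\end{equation}
in the first $n$ channel uses and $0$ in the last one. This is a linear-feedback scheme, since the $\mat A_j$ are strictly lower-triangular and $Z_{j,i}=Y_{j,i}-X_i$. We have $0<\Theta_j\leq e^{r-n(s-r)}$ and $\|\vect u_j\|=O(\sqrt n)$. By \eqref{eq:energy}, the expected energy is thus at most $nP+o(1)$, which is below $(n+1)P$ for large $n$.

From its first $n$ outputs, Receiver~$k$ computes $\vect v_k\vect Y_k$. By \eqref{eq:eps} and \eqref{eq:u},
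\begin{equation}
\vect v_k\vect Y_k=\Theta_k+\sum_{j=1}^K\eps_{k,j}\big(\vect Z_j-\Theta_j\vect v_j\T\big).
\end{equation}
By Lemma~\ref{lem:filter}, the sum has second moment at most $e^{-2nR+o(n)}$. The possible values of $\Theta_k$ are $e^{-ns}$ apart. By Markov's inequality, rounding to the nearest one therefore fails with probability at most $e^{-2n(R-s)+o(n)}$, which tends to $0$.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{SK} J. P. M. Schalkwijk and T. Kailath, ``A coding scheme for additive noise channels with feedback---I: No bandwidth constraint,'' \emph{IEEE Trans. Inf. Theory}, vol.~12, no.~2, pp.~172--182, 1966.
\bibitem{Oz} L. H. Ozarow, ``The capacity of the white Gaussian multiple access channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, no.~4, pp.~623--629, 1984.
\bibitem{OL} L. H. Ozarow and S. K. Leung-Yan-Cheong, ``An achievable region and outer bound for the Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, no.~4, pp.~667--671, 1984.
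\bibitem{Kramer} G. Kramer, ``Feedback strategies for white Gaussian interference networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~6, pp.~1423--1438, 2002.
\bibitem{Elia} N. Elia, ``When Bode meets Shannon: Control-oriented feedback communication schemes,'' \emph{IEEE Trans. Autom. Control}, vol.~49, no.~9, 2004.
\bibitem{AMF} E. Ardestanizadeh, P. Minero, and M. Franceschetti, ``LQG control approach to Gaussian broadcast channels with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~8, 2012; arXiv:1102.3214.
\bibitem{WMW} Y. Wu, P. Minero, and M. Wigger, ``Insufficiency of linear-feedback schemes in Gaussian broadcast channels with common message,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, 2014; arXiv:1307.5549. Results are numbered as in the arXiv version.
\bibitem{WMWconf} Y. Wu, P. Minero, and M. Wigger, ``Reliability of the Gaussian broadcast channel with common message and feedback,'' in \emph{Proc. IEEE SPAWC}, 2013, pp.~210--214.
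\bibitem{ElGamal} A. El Gamal, ``The capacity of the physically degraded Gaussian broadcast channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~4, pp.~508--511, 1981.
\bibitem{Bergmans} P. P. Bergmans, ``A simple converse for broadcast channels with additive white Gaussian noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~20, no.~2, pp.~279--280, 1974.
\bibitem{CP} T. M. Cover and S. Pombra, ``Gaussian feedback capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~1, pp.~37--43, 1989.
\bibitem{BMF} J. H. Braslavsky, R. H. Middleton, and J. S. Freudenberg, ``Feedback stabilization over signal-to-noise ratio constrained channels,'' \emph{IEEE Trans. Autom. Control}, vol.~52, no.~8, pp.~1391--1403, 2007.
\bibitem{BSW} S. Belhadj Amor, Y. Steinberg, and M. Wigger, ``MIMO MAC-BC duality with linear-feedback coding schemes,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~11, 2015; arXiv:1404.2584.
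\bibitem{Lancaster} H. O. Lancaster, ``The Helmert matrices,'' \emph{Amer. Math. Monthly}, vol.~72, no.~1, pp.~4--12, 1965.
\end{thebibliography}
\end{document}
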